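\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{assumptions}{Assumptions}
\numberwithin{equation}{section}

\renewcommand\labelenumi{\textup{\alph{enumi})}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\I}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\N}{\mathds{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}

\begin{document}

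\title[A short proof of quasi-ergodicity]{A short proof of quasi-ergodicity\\ for compact strong Feller semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kaleta and Schilling on the quasi-ergodicity of compact, ultracontractive, strong Feller semigroups on $L^2(M,\mu)$. Both their heat content criterion and their criterion in terms of progressive ground state domination are reduced to the decay of one operator norm on $L^\infty(M,\mu)$. In the first case this decay comes from a product of two norms, in the second from the recursion $\alpha_{n+1}\leq c+\alpha_n/2$. The argument also improves the results: the time-rate in the progressive theorem is exponential, with an exponent that is optimal for the harmonic oscillator, and the uniqueness of the quasi-stationary measure needs no additional hypothesis.
\end{abstract}

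\maketitle

\section{Introduction}

Let $\{U_t:t\geq0\}$ be a semigroup of positivity preserving operators on $L^2(M,\mu)$, compact for $t>0$, where the measure $\mu$ may be infinite. Denote by $\phi_0$ and $\psi_0$ the ground states of the semigroup and of its adjoint, and by $e^{-\lambda_0t}$ the corresponding eigenvalue. Quasi-ergodicity is the statement that
\begin{gather}\label{eq:qe}
    \frac{\sigma(U_tf)}{\sigma(U_t\I)}-m(f)\xrightarrow[t\to\infty]{}0,
    \qquad\text{where}\qquad m(dx)=\frac{\psi_0(x)\,\mu(dx)}{\|\psi_0\|_1}.
\end{gather}
For a killed Markov process with initial law $\sigma$, this says that the law at time $t$, conditioned on survival, approaches $m$. One wants a rate in \eqref{eq:qe} which is uniform in $f$ and, as far as possible, in $\sigma$.

Knobloch \& Partzsch \cite{KP} obtained such a rate under intrinsic ultracontractivity, and Zhang, Li \& Song \cite{ZLS} for finite $\mu$. Takeda \cite{T} proved existence and uniqueness of the quasi-stationary measure for symmetric processes with a tightness property. Kaleta \& Schilling \cite{KS} need neither symmetry, nor finiteness of $\mu$, nor intrinsic ultracontractivity. They show that finite heat content implies exponential quasi-ergodicity \cite[Theorem 3.4]{KS}, and that progressive ground state domination (pGSD), a notion from \cite{KS20}, is equivalent to uniform convergence in \eqref{eq:qe} on growing compact sets \cite[Theorems 5.2, 5.4]{KS}. Their proofs start from a kernel estimate of \cite{ZLS}. Related results for discrete chains are in \cite{CKSS}, and for symmetric diffusions in \cite{DW}.

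A second line of research uses Lyapunov functions, see Ferr\'e, Rousset \& Stoltz \cite{FRS}, Del Moral, Horton \& Jasra \cite{DHJ} and Villemonais \cite{V}. The decay condition (A4) below is the Lyapunov condition of \cite{FRS} for the constant function. Under an additional minorization condition, \cite{FRS} derives exponential convergence from an estimate of the essential spectral radius, the Krein--Rutman theorem, a Doob transform and Harris' theorem. None of these tools is needed on $L^\infty$ in our proof, and we keep the exponent $\gamma$ of the $L^2$ theory.

\medskip
We prove all of the above theorems of \cite{KS} from the same starting point. Let $R_t$ be $e^{\lambda_0t}U_t$ minus the ground state projection. The classical Perron--Frobenius argument gives $\|R_t\|_{1,\infty}\leq Ce^{-\gamma t}$ (Lemma~\ref{lem:gap}). Since the projection annihilates $f-m(f)$, the error in \eqref{eq:qe} is controlled by $\|R_t\|_{1,\infty}+\|R_t\|_{\infty,\infty}$, for all $L^p$-spaces at once (Lemma~\ref{lem:red}). What remains is to bound $\|R_t\|_{\infty,\infty}$.

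\medskip
\paragraph{\bfseries Finite heat content}
Here some $U_{t_1}$ maps $L^\infty$ into $L^1$, and the bound is immediate (Theorem~\ref{th:heat}).

\medskip
\paragraph{\bfseries Progressive ground state domination}
Here $U_{t_0}$ maps a bounded function to the sum of an integrable function and a uniformly small one, and we iterate this (Lemma~\ref{lem:rec}). The proof in \cite{KS} splits only once, along a set which grows with $t$, and controls the pieces by pGSD of both semigroups. With a fixed set these estimates disappear, and the time-rate becomes exponential (Theorem~\ref{th:pgsd}).

\medskip
Several ingredients are borrowed. Lemma~\ref{lem:gap} is the estimate of \cite[Lemma 2.1]{ZLS}, which we prove in full. Splitting off an initial time $s$ and bounding the denominator by $\phi_0$ in Lemma~\ref{lem:red}, as well as the test function for the converse in Theorem~\ref{th:equiv}, are taken from \cite{KS}. Inequalities of the type \eqref{eq:DF} go back to Doeblin \& Fortet \cite{DF}. Ultracontractivity was used to prove uniqueness of quasi-stationary measures by Cattiaux \& M\'el\'eard \cite{CM}.

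\begin{notation}
We write $L^p=L^p(M,\mu)$, $\I=\I_M$ and $\sigma(f)=\int f\,d\sigma$. The norm of an operator from $L^p$ to $L^q$ is $\|\cdot\|_{p,q}$. The constants $c,C$ may change from line to line; they never depend on $f$, $p$, $\sigma$, $n$ or the time variables $r,s,t$.
\end{notation}

\section{Setting and basic estimates}\label{sec:setting}

We work in the framework of \cite{KS}. The space $M$ is locally compact and Polish, and $\mu$ is a locally finite Borel measure with full support. The semigroup $\{U_t:t\geq0\}$ is strongly continuous on $L^2$ and positivity preserving. For $t>0$ the operator $U_t$ has a kernel $u_t(x,y)$, through which $U_t$ and $U_t^*$ act on the other Lebesgue spaces.

\begin{assumptions}
We fix $t_0>0$. The following conditions are in force throughout.
\begin{itemize}
\item[\bfseries(A0)] $U_t$ is compact on $L^2$ for every $t>0$.
\item[\bfseries(A1)] $U_{t_0}f>0$ a.e.\ whenever $0\leq f\in L^2$ and $f\neq0$.
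\item[\bfseries(A2)] $U_t$ and $U_t^*$ map $L^\infty$ into $C_b(M)$ for every $t>0$.
\item[\bfseries(A3)] $U_{t_0}$ and $U_{t_0}^*$ are bounded from $L^2$ to $L^\infty$.
\end{itemize}
The next condition is assumed only where we say so.
\begin{itemize}
\item[\bfseries(A4)] $U_{t_0}\I$ and $U_{t_0}^*\I$ vanish at infinity.
\end{itemize}
\end{assumptions}

\begin{remark}\label{rem:A4}
In \cite{KS}, condition (A4) is printed with an ``or'' between the two functions. It is used there in the form $\kappa_b(t)\downarrow0$, with $\kappa_b$ as in \eqref{eq:kappa} below, and this means exactly that both functions vanish at infinity. We follow this usage. Among the results of \cite{KS} proved here, the reading matters only for the implication a)$\Rightarrow$b) of Theorem~\ref{th:equiv}; the others are obtained without any form of (A4).
\end{remark}

By duality, (A3) shows that $U_{t_0}$ is bounded from $L^1$ to $L^2$. Together with (A2) this gives $U_t(L^1+L^\infty)\subset C_b(M)$ for $t>2t_0$. We always use continuous versions. As $\mu$ has full support, an a.e.\ inequality between continuous functions holds everywhere.

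The ground states are part of the setting. They are provided by Jentzsch's theorem \cite[Theorem V.6.6]{Sch}, of which we need only the existence statement: there are $\lambda_0\in\R$ and a.e.\ strictly positive, normalized $\phi_0,\psi_0\in L^2$ with
\[
    U_t\phi_0=e^{-\lambda_0t}\phi_0,\qquad U_t^*\psi_0=e^{-\lambda_0t}\psi_0,\qquad t>0.
\]
By (A3) and (A2) we have $\phi_0,\psi_0\in C_b(M)$, so $\cN:=\{\phi_0\psi_0=0\}$ is a closed null set. If the support of a measure $\sigma$ meets $M\setminus\cN$, then $\sigma(\phi_0)>0$ and $\sigma(\psi_0)>0$. Put
\[
    T_t:=e^{\lambda_0t}U_t,\qquad Pf:=\frac{\mu(\psi_0f)}{\mu(\psi_0\phi_0)}\,\phi_0,\qquad R_t:=T_t-P.
\]
The eigenequations give $T_tP=PT_t=P^2=P$, and therefore
\begin{gather}\label{eq:alg}
    R_{s+t}=R_sR_t=T_sR_t=R_sT_t.
\end{gather}
These identities hold on $L^1$ and $L^2$, and also on $L^\infty$ if $\psi_0\in L^1$. Moreover,
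\begin{gather}\label{eq:lower}
    \phi_0=T_t\phi_0\leq\|\phi_0\|_\infty\,T_t\I.
\end{gather}

\begin{lemma}\label{lem:gap}
There are $C,\gamma>0$ such that
\begin{gather}\label{eq:gap}
    \|R_t\|_{1,\infty}\leq Ce^{-\gamma t},\qquad t>2t_0.
\end{gather}
\end{lemma}

\begin{proof}
Write $T=T_{t_0}$ and $[h]=\mu(\psi_0|h|)$ for $h\in L^2$. If $h\neq0$ is real and $Ph=0$, then $h^+\neq0$ and $h^-\neq0$. By (A1), $|Th|<Th^++Th^-=T|h|$ a.e., and so $[Th]<[h]$.

Let $g$ be a complex eigenfunction of $R_{t_0}$ with eigenvalue $z\neq0$. Since $PR_{t_0}=0$, we have $Pg=0$ and $Tg=zg$. Set $N=\max_\theta[\re(e^{i\theta}g)]>0$, and choose $\theta$ with $[\re(ze^{i\theta}g)]=|z|N$. For $h=\re(e^{i\theta}g)$ we get $0<|z|N=[Th]<[h]\leq N$, i.e.\ $|z|<1$.

As $R_{t_0}$ is compact, its spectral radius on $L^2$ is less than $1$. The norms $\|T_s\|_{2,2}$, $s\leq t_0$, are bounded, so \eqref{eq:alg} gives $\|R_t\|_{2,2}\leq ce^{-\gamma t}$, $t\geq0$, for some $\gamma>0$. Finally,
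\[
    \|R_t\|_{1,\infty}\leq\|T\|_{2,\infty}\,\|R_{t-2t_0}\|_{2,2}\,\|T\|_{1,2}.\qedhere
\]
\end{proof}

From now on, $\gamma>0$ is \emph{any} exponent for which \eqref{eq:gap} holds. Since $\|R_t\|_{1,\infty}$ is the essential supremum of the modulus of the kernel of $R_t$, the exponent of \cite[Lemma 2.2]{KS} is admissible. Our assumptions and \eqref{eq:gap} are invariant under passing to adjoints. Thus every statement below also holds with $U_t,\phi_0,\psi_0,m$ replaced by $U_t^*,\psi_0,\phi_0,m^*$, where $m^*(dx)=\phi_0(x)\,\mu(dx)/\|\phi_0\|_1$.

If $\psi_0\in L^1$, $t>2t_0$, and $\sigma$ is a finite measure with $\sigma(\phi_0)>0$, we define
\[
    \cE_t(\sigma):=\sup_{1\leq p\leq\infty}\ \sup_{\|f\|_p\leq1}\left|\frac{\sigma(U_tf)}{\sigma(U_t\I)}-m(f)\right|.
\]

\begin{lemma}\label{lem:red}
Let $\psi_0\in L^1$. For all $s\geq0$, $r>2t_0$ and all finite measures $\sigma$ with $\sigma(\phi_0)>0$,
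\[
    \cE_{s+r}(\sigma)\leq C\big(\|R_r\|_{1,\infty}+\|R_r\|_{\infty,\infty}\big)\,\frac{\sigma(T_s\I)}{\sigma(\phi_0)}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_p\leq1$ and $f_1=f\I_{\{|f|>1\}}$. Then $\|f_1\|_1\leq1$ and $\|f-f_1\|_\infty\leq1$; in particular, $|m(f)|\leq1+\|\psi_0\|_\infty/\|\psi_0\|_1$. The function $g=f-m(f)\I$ satisfies $\|g-f_1\|_\infty\leq c$ and $Pg=0$. Hence
\[
    |T_{s+r}g|=|T_sR_rg|\leq\big(\|R_r\|_{1,\infty}+c\|R_r\|_{\infty,\infty}\big)\,T_s\I.
\]
The quantity to be estimated equals $\sigma(T_{s+r}g)/\sigma(T_{s+r}\I)$, and by \eqref{eq:lower} its denominator is at least $\sigma(\phi_0)/\|\phi_0\|_\infty$.
\end{proof}

\section{Finite heat content and exponential quasi-ergodicity}

A probability measure $\bar m$ is \emph{quasi-stationary} for $\{U_t:t\geq0\}$ if $\bar m(U_t\I)>0$ and $\bar m(U_tf)=\bar m(U_t\I)\,\bar m(f)$ for all $t>0$ and all bounded Borel functions $f$. Existence and uniqueness can be settled once and for all.

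\begin{proposition}\label{prop:qsm}
A quasi-stationary measure exists if, and only if, $\psi_0\in L^1$. In this case $m$ is the only one.
\end{proposition}

\begin{proof}
If $\psi_0\in L^1$, then $m(T_tf)=m(f)$, so $m$ is quasi-stationary. Conversely, let $\bar m$ be quasi-stationary. Taking $f=\I_\cN$ gives $\bar m(\cN)=0$, hence $\bar m(\phi_0)>0$. Taking $f=\phi_0$ then gives $\bar m(U_t\I)=e^{-\lambda_0t}$. For a Borel set $B$ with $\mu(B)<\infty$ we obtain from \eqref{eq:gap}
\[
    \bar m(B)=\bar m(T_t\I_B)\xrightarrow[t\to\infty]{}\bar m(P\I_B)=\frac{\bar m(\phi_0)}{\mu(\psi_0\phi_0)}\int_B\psi_0\,d\mu.
\]
Since $\mu$ is $\sigma$-finite, $\bar m$ is a multiple of $\psi_0\mu$. Thus $\psi_0\in L^1$ and $\bar m=m$.
\end{proof}

The \emph{heat content} is $Z(t):=\mu(U_t\I)=\mu(U_t^*\I)=\|U_t\|_{\infty,1}$.

\begin{theorem}\label{th:heat}
Assume that $Z(t_1)<\infty$ for some $t_1\geq t_0$.
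\begin{enumerate}
\item $\phi_0,\psi_0\in L^1$.
\item For all $s\geq0$, $t>s+t_1+2t_0$ and all finite measures $\sigma$ with $\sigma(\phi_0)>0$,
\[
    \cE_t(\sigma)\leq Ce^{-\gamma(t-s)}\,\frac{e^{\lambda_0s}\sigma(U_s\I)}{\sigma(\phi_0)},
\]
and the corresponding estimate holds for the adjoint semigroup.
\item $m$ and $m^*$ are the only quasi-stationary measures of $\{U_t:t\geq0\}$ and $\{U_t^*:t\geq0\}$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
Part a) follows from \eqref{eq:lower} and its adjoint version at $t=t_1$, and c) then follows from Proposition~\ref{prop:qsm}. For $r=t-s>t_1+2t_0$ we have
\[
    \|R_r\|_{\infty,\infty}\leq\|R_{r-t_1}\|_{1,\infty}\,\|T_{t_1}\|_{\infty,1}\leq ce^{-\gamma r}
\]
by \eqref{eq:alg} and \eqref{eq:gap}. Now b) is Lemma~\ref{lem:red}.
\end{proof}

This contains \cite[Theorem 3.4]{KS}: the conditions $t>6t_1$ and $t_1\leq s\leq t/2$ imposed there imply $t-s>3t_1\geq t_1+2t_0$.

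\section{Progressive ground state domination and uniform quasi-ergodicity}

\begin{definition}[\cite{KS,KS20}]
An increasing family $\{K_t:t\geq t_1\}$ of compact sets is \emph{exhausting} if every compact set lies in some $K_t$. The semigroup is \emph{pGSD} for this family if $T_t\I\leq C\phi_0$ on $K_t$ for all $t\geq t_1$.
\end{definition}

We may and do take $t_1\geq t_0$. The following lemma replaces the finiteness of the heat content.

\begin{lemma}\label{lem:rec}
Assume that $\psi_0\in L^1$ and that $U_{t_0}\I$ vanishes at infinity. Then
\[
    \|R_{nt_0}\|_{\infty,\infty}\leq Ce^{-\gamma nt_0},\qquad n=3,4,\dots
\]
\end{lemma}

\begin{proof}
Fix a compact set $K$ such that $T_{t_0}\I\leq\frac12e^{-\gamma t_0}$ outside $K$. If $|f|\leq1$, then
\[
    \|\I_KT_{t_0}f\|_1\leq\mu(\I_KT_{t_0}\I)<\infty
    \qquad\text{and}\qquad
    \|\I_{K^c}T_{t_0}f\|_\infty\leq\tfrac12e^{-\gamma t_0}.
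\]
Consequently, every linear operator $S$ on $L^1+L^\infty$ satisfies
\begin{gather}\label{eq:DF}
    \|ST_{t_0}\|_{\infty,\infty}\leq c\|S\|_{1,\infty}+\tfrac12e^{-\gamma t_0}\|S\|_{\infty,\infty}.
\end{gather}
The numbers $\alpha(t):=e^{\gamma t}\|R_t\|_{\infty,\infty}$ are finite by (A2) and $\psi_0\in L^1$. Taking $S=R_t$ and using \eqref{eq:alg} and \eqref{eq:gap}, we get
\begin{gather}\label{eq:rec}
    \alpha(t+t_0)\leq c+\tfrac12\alpha(t),\qquad t>2t_0.
\end{gather}
By induction, $\alpha(nt_0)\leq2c+\alpha(3t_0)$ for all $n\geq3$.
\end{proof}

The time-rate in \cite[Theorem 5.2]{KS} is
\begin{gather}\label{eq:kappa}
    \kappa_b(t):=e^{-\gamma bt}+\sup_{x\notin K_{bt}}U_{t_0}\I(x)+\sup_{x\notin K_{bt}}U_{t_0}^*\I(x),
\end{gather}
where $\sup\emptyset=0$. That theorem is part b) of the next result, with $t_1=t_0$, applied to the semigroup and to its adjoint.

\begin{theorem}\label{th:pgsd}
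Let $\{U_t:t\geq0\}$ be pGSD for the exhausting family $\{K_t:t\geq t_1\}$. Then $\psi_0\in L^1$, and $m$ is the unique quasi-stationary measure. Fix $a,b\in(0,1)$ with $a+2b=1$. For all $t>4t_1/(a\wedge b)$ and all probability measures $\sigma$ supported in $K_{at}$ with $\sigma(\phi_0)>0$ we have
\begin{enumerate}
\item $\cE_t(\sigma)\leq Ce^{-\gamma(1-a)t}$, if $U_{t_0}\I$ vanishes at infinity;
\item $\cE_t(\sigma)\leq C\kappa_b(t)$, in any case.
\end{enumerate}
\end{theorem}

\begin{proof}
Pick $x$ with $\phi_0(x)>0$. For every compact set $K$, \eqref{eq:gap} and pGSD give
\[
    P\I_K(x)=\lim_{t\to\infty}T_t\I_K(x)\leq C\phi_0(x),
    \quad\text{i.e.}\quad
    \mu(\psi_0\I_K)\leq C\mu(\psi_0\phi_0).
\]
Thus $\psi_0\in L^1$, and Proposition~\ref{prop:qsm} applies.

Note that $(1-a)t>8t_0$. Let $n\geq3$ be an integer with $nt_0\leq(1-a)t$, and set $s=t-nt_0\geq at$. Since $K_{at}\subset K_s$, pGSD yields $\sigma(T_s\I)\leq C\sigma(\phi_0)$. By Lemma~\ref{lem:red},
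\[
    \cE_t(\sigma)\leq C\big(\|R_{nt_0}\|_{1,\infty}+\|R_{nt_0}\|_{\infty,\infty}\big).
\]
If $U_{t_0}\I$ vanishes at infinity, we take the largest such $n$. Lemmas~\ref{lem:gap} and~\ref{lem:rec} give a), and b) follows since $1-a>b$. Otherwise $\kappa_b$ is bounded away from zero, and $n=3$ gives b).
\end{proof}

The uniqueness assertion contains \cite[Theorem 5.5]{KS}, where it is assumed in addition that $\|T_t\|_{\infty,\infty}$ and $\|T_t^*\|_{\infty,\infty}$ stay bounded as $t\to\infty$. We turn to the equivalence \cite[Theorem 5.4]{KS}.

\begin{theorem}\label{th:equiv}
Under \textup{(A4)} the following are equivalent.
\begin{enumerate}
\item $\{U_t:t\geq0\}$ and $\{U_t^*:t\geq0\}$ are pGSD.
\item There are an exhausting family $\{K_t:t\geq t_0\}$ and probability measures $\rho,\rho^*$, whose supports meet $M\setminus\cN$, such that
\[
    \lim_{t\to\infty}\ \sup_{x\in K_t\setminus\cN}\ \sup_{\|f\|_\infty\leq1}
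    \left(\left|\frac{U_tf(x)}{U_t\I(x)}-\rho(f)\right|+\left|\frac{U_t^*f(x)}{U_t^*\I(x)}-\rho^*(f)\right|\right)=0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
a)$\Rightarrow$b). Intersecting the two families, we find one exhausting family $\{L_t:t\geq t_1\}$ for which both semigroups are pGSD. Theorem~\ref{th:pgsd}.a), with $a=1/2$ and $\sigma=\delta_x$, gives b) for $\rho=m$, $\rho^*=m^*$ and $K_t=L_{(t/2)\vee t_1}$.

b)$\Rightarrow$a). Take $f=\phi_0/\|\phi_0\|_\infty$. Since $\rho(\phi_0)>0$, we get $\phi_0/T_t\I\geq\rho(\phi_0)/2$ on $K_t\setminus\cN$ for all large $t$. By continuity, $T_t\I\leq2\phi_0/\rho(\phi_0)$ on the closure $L_t$ of $K_t\setminus\cN$. The null set $\cN$ has no interior points, so $L_t$ contains the interior of $K_t$. By local compactness, every compact set lies in the interior of some $K_t$. Hence the sets $L_t$ form an exhausting family. The adjoint semigroup is treated in the same way.
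\end{proof}

This completes the proofs of the theorems of \cite{KS} named in the introduction. As a by-product, inequality \eqref{eq:DF} shows that the conditions of Theorem~\ref{th:equiv} are always satisfied if the ground states have no zeros. Compare \cite[Theorem 4.6]{KS}, which assumes finite heat content, and \cite[Theorem 1]{FRS}.

\begin{corollary}
Under \textup{(A4)} we have $\phi_0,\psi_0\in L^1$ and $\|R_t\|_{\infty,\infty}\leq Ce^{-\gamma t}$ for all $t\geq3t_0$. If $\cN=\emptyset$, then both semigroups are pGSD for the sets $K_t=\{\phi_0\wedge\psi_0\geq e^{-\gamma t}\}$, $t\geq3t_0$.
\end{corollary}

\begin{proof}
The proof of \eqref{eq:DF} does not use $\psi_0\in L^1$. With $S=T_t$ and \eqref{eq:gap} it gives $\|T_{t+t_0}\I\|_\infty\leq c+\frac12\|T_t\I\|_\infty$ for $t>2t_0$. Hence $\|T_{nt_0}\I\|_\infty$ is bounded in $n$, and $P\I_K=\lim_nT_{nt_0}\I_K\leq C$ for all compact sets $K$. This shows $\psi_0\in L^1$; by symmetry, $\phi_0\in L^1$.

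The function
\[
    t\mapsto\|T_t\|_{\infty,\infty}=\sup\big\{\mu(g\,T_tf): f,g\in L^2,\ \|f\|_\infty\leq1,\ \|g\|_1\leq1\big\}
\]
is finite, lower semicontinuous and submultiplicative. By Baire's theorem it is bounded on an open interval $J\subset(0,t_0)$, hence on every translate $s+J$, $s>0$, and hence on $[3t_0,4t_0]$. Now \eqref{eq:rec} shows that $\alpha$ is bounded on $[3t_0,\infty)$.

It follows that $T_t\I=P\I+R_t\I\leq C(\phi_0+e^{-\gamma t})\leq2C\phi_0$ on $K_t$, and similarly for the adjoint. The sets $K_t$ are compact by \eqref{eq:lower} and (A4), and they are exhausting if $\cN=\emptyset$.
\end{proof}

\section{Examples}

\subsection{The harmonic oscillator}
The exponent in Theorem~\ref{th:pgsd}.a) cannot be improved in general. Let $U_t=e^{-tH}$ with $H=-d^2/dx^2+x^2$ on $L^2(\R,dx)$, cf.\ \cite[Section 7.2]{KS}. The eigenvalues of $H$ are $1,3,5,\dots$, so $\|R_t\|_{2,2}=e^{-2t}$, and \eqref{eq:gap} holds with $\gamma=2$. Mehler's formula shows that $T_t\I(x)/\phi_0(x)$ is comparable to $\exp\big(x^2/(e^{4t}+1)\big)$, so pGSD holds for $K_t=[-e^{2t},e^{2t}]$. It also shows that $u_t(x,y)\,dy/U_t\I(x)$ is the normal law with mean $x/\cosh2t$ and variance $\tanh2t$, while $m$ is the standard normal law. For $x=e^{2at}\in K_{at}$ and $f=\I_{(0,\infty)}$ we obtain
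\[
    \frac{U_tf(x)}{U_t\I(x)}-m(f)\sim\sqrt{2/\pi}\;e^{-2(1-a)t},\qquad t\to\infty.
\]

\subsection{Non-local Schr\"odinger operators with slowly growing potentials}
Consider $H=(-\Delta)^{\alpha/2}+(1\vee\log|x|)^\beta$ on $\R^d$, where $0<\alpha<2$ and $0<\beta<1/2$. It is shown in \cite[Section 7.3]{KS} that $e^{-tH}$ satisfies (A0)--(A4), is pGSD and has infinite heat content, and that $\kappa_b(t)$ decays only like $\exp(-ct^{\beta/(1-\beta)})$. By Theorem~\ref{th:pgsd}.a), the convergence on the same sets $K_{at}$ is in fact exponentially fast.

\end{document}
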